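\documentclass[a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\renewcommand\labelenumi{\textup{\alph{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Stable-like processes without H\"older continuity]{General stable-like Markov processes\\ without H\"older continuity}
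\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider L\'evy-type operators whose jump kernel is a state-dependent stable L\'evy measure plus a perturbation. The kernel may be non-symmetric, its values at different points may be mutually singular, and the drift may be of higher order than the jump part. Knopova, Kulik and Schilling proved, for H\"older continuous characteristics, that the martingale problem is well-posed and defines a strong Feller process with a transition density.

We obtain these conclusions when the intensity and the law of the jump directions are merely continuous, and the stability index has a modulus of continuity $\omega$ with $\int_0^1\omega(r)^2\log(1/r)\,dr/r<\infty$. The drift and the perturbation may be of critical order up to logarithmic factors. The condition on the index is weaker than Dini continuity, so the result is new even for $-(-\Delta)^{\alpha(x)/2}$ on the line. An example on the borderline of this condition has singular transition probabilities.
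\end{abstract}

\maketitle
\tableofcontents

\section*{List of Important Notation}
{\small
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$N,\mu,\nu,\alpha,\lambda,\sigma$ & \eqref{mu} & $E$, $\A_x$, $V_k^x$ & Section~\ref{s-frame}\\
$\omega_\alpha,\omega_b,\beta_r,v$ & Section~\ref{s-cond} & $I_j,\alpha_j,\gamma_j,a_k$ & \eqref{def-a}\\
$\alpha_*,\eps,p,q$ & \eqref{param} & $b_k,B_k,w_k,\kappa^k_s$ & \eqref{def-B}\\
$\rho,\widetilde L,\widetilde L^x$ & Section~\ref{s-loc} & $K_\tau$, $T_{k,m}$, $U_k$ & \eqref{def-K}, \eqref{def-T}, \eqref{def-U}
\end{tabular}
\end{center}}

\section{Introduction}\label{s-int}

A stable-like process behaves near each point $x$ like a stable L\'evy process. Its local description consists of a drift $b(x)$, an index $\alpha(x)$, an intensity $\lambda(x)$ and a distribution $\sigma(x,d\ell)$ of jump directions. How regular must these characteristics be in order to determine a Markov process with a density? For non-degenerate diffusions, continuity of the coefficients is enough, by the theorem of Stroock and Varadhan \cite{SV}.

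For jump processes there are three further obstacles. The order of the generator changes from point to point. For $\alpha<1$ the drift has higher order than the jump part, and a drift whose H\"older exponent is below $1-\alpha$ can destroy uniqueness \cite{TTW}. Finally, the measures $\sigma(x,\cdot)$ need not have a common reference measure. Knopova, Kulik and Schilling \cite{KKS}, who call such models \emph{essentially singular}, overcame all three obstacles at once. Their existence and uniqueness theorem \cite[Theorem~3.1]{KKS} assumes that $\alpha,\lambda,\sigma$ are H\"older continuous, and that the drift and an additional perturbation kernel are subcritical by a positive power of the scale.

We prove a theorem of Stroock--Varadhan type for this class. It needs no modulus of continuity for $\lambda$ and $\sigma$. The other power-type assumptions are replaced by integrability conditions. The index cannot be treated like $\lambda$ and $\sigma$: we exhibit an index with modulus of continuity $o(1/\log(1/r))$ for which there is no transition density. On a log-log scale of moduli, our two theorems give the exact threshold for the existence of a density (Example~\ref{ex-index}).

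The parametrix in \cite{KKS} has an error whose operator norm on $L^\infty$ is integrable in time. This comes from summing moduli of continuity over all scales, and such sums diverge under our assumptions. We work in $L^p$ of space-time with $p$ large, where different scales are almost orthogonal. The parametrix is built separately on each dyadic frequency band and follows a flow of the drift adapted to that band. A maximal inequality for tubes around these flows allows us to add up the pieces.

Section~\ref{s-rel} discusses earlier work. The results are stated in Section~\ref{s-set} and illustrated in Section~\ref{s-exa}. Section~\ref{s-para} formulates the key estimate, which is proved in Section~\ref{s-est}. Sections~\ref{s-mart} and~\ref{s-sing} complete the proofs of the two theorems. The technical lemmas are proved in the appendices.

\begin{notation}
$C_\infty$ denotes the continuous functions vanishing at infinity, and $C^2_\infty$ those whose first two derivatives also lie in $C_\infty$. We put $\jb z=1+|z|$, $\Psi(z)=\jb z^{-d-2}$, and $H^{(k)}(x)=2^{kd}H(2^kx)$ for any function $H$ on $\rd$. We fix an even smooth probability density $\phi$ supported in the unit ball. We also fix a smooth radial $\varphi$ with $\varphi(\xi)=1$ for $|\xi|\le1$ and $\varphi(\xi)=0$ for $|\xi|\ge2$. Then $S_k$ is the Fourier multiplier with symbol $\varphi(2^{-k}\xi)$, and $\Delta_k=S_k-S_{k-1}$. The \emph{spectrum} of a function is the support of its Fourier transform. Convolutions, multipliers and spectra refer to the space variable only. For a finite family of functions, $\|(g_k)\|_{p,2}=\|(\sum_k|g_k|^2)^{1/2}\|_p$.
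\end{notation}

\section{Related work}\label{s-rel}

The closest result is \cite[Theorem~3.1]{KKS}; Example~\ref{ex-KKS} shows that ours contains it. From \cite{KKS} we take the model, the compensation of the drift at a given scale, and the idea of removing large jumps from the frozen operator. Correcting the parametrix by a flow of the drift goes back to Knopova and Kulik \cite{KK} and Kulik \cite{Ku}.

For variable order, Bass \cite{Ba} proved uniqueness for $-(-\Delta)^{\alpha(x)/2}$ in dimension one when $\alpha$ is Dini continuous. Tang \cite{Ta} treated higher dimensions. Jin \cite{Ji} considered symmetric kernels $n(x,u)|u|^{-d-\alpha(x)}du$ with $n$ Dini continuous in $x$, and assumed $\int_0^1\omega_\alpha(r)\log(1/r)\,dr/r<\infty$ for the modulus $\omega_\alpha$ of $\alpha$. Our condition on $\alpha$ is strictly weaker than those of Bass and Jin.

For constant order, $L^p$ methods have been used since Komatsu \cite{Ko}, whose work also contains the model for our condition on the perturbation. Bass and Chen \cite{BC} allowed a continuous matrix coefficient in equations driven by independent stable processes. Chen and Zhang \cite{CZ} allowed singular kernels that depend in a H\"older manner on a finite-dimensional parameter, which is itself only uniformly continuous in $x$. They do not treat a dominating drift. They control a supremum over the parameter by an embedding theorem for large $p$; we use this device with the jump variable in place of the parameter. Recent $L^p$ results cover very singular L\'evy measures that do not depend on $x$ \cite{DR}, and absolutely continuous kernels that are H\"older continuous in $x$ \cite{CKP}.

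Littlewood--Paley theory was applied to dominating drifts by Chen, Zhang and Zhao \cite{CZZ} and by Song and Xie \cite{SX}. For constant order and more regular jump coefficients, \cite{Zh,SX} reach the borderline H\"older exponent $1-\alpha$; in \cite{Zh} the seminorm has to be small. Continuous drift with additive $1$-stable noise is treated in \cite{CMP}. We do not recover the borderline results of \cite{Zh,SX}, because our drift condition needs a logarithmic factor. Several of the papers above also allow time dependence or non-homogeneous principal kernels, which we do not consider.

Three further ingredients have classical sources. Testing an arbitrary solution against a truncated parametrix is in the spirit of Bass and Perkins \cite{BP}. The duality argument for our vector-valued maximal inequality is that of Fefferman and Stein \cite{FS}. The singular example is modelled on Riesz products and uses the orthogonality argument found in Peyri\`ere \cite{Pe}. Singular transition probabilities for time-dependent diffusions were constructed by Fabes and Kenig \cite{FK}.

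\section{Setting and main results}\label{s-set}

\subsection{Preliminaries}

For $f\in C^2_\infty(\rd)$ let
\begin{equation}\label{L}
Lf(x)=b(x)\cdot\nabla f(x)+\int\big(f(x+u)-f(x)-u\cdot\nabla f(x)\I_{\{|u|\le1\}}\big)N(x,du).
\end{equation}
Here $N$ is a non-negative kernel on $\rd\setminus\{0\}$ of the form
\begin{equation}\label{mu}
N=\mu+\nu,\qquad \mu(x,A)=\lambda(x)\int_0^\infty\!\!\int_{\Sph}\I_A(r\ell)\,r^{-1-\alpha(x)}\,\sigma(x,d\ell)\,dr,
\end{equation}
$\sigma$ is a probability kernel, and $\nu$ is a signed kernel with total variation $|\nu|$. A \emph{solution of the martingale problem} for $L$ is a c\`adl\`ag process $X$ in $\rd$ such that $f(X_t)-\int_0^tLf(X_s)\,ds$ is a martingale for all $f\in C^2_\infty$. The problem is \emph{well-posed} if for every initial distribution there is a solution and its law is unique.

\subsection{Conditions and main results}\label{s-cond}

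The first four conditions are basic, and all of them are assumed in \cite{KKS}.\footnote{In \cite{KKS}, (N0) is described as uniform integrability of the tails, but the displayed formula takes the limit before the supremum. We follow the verbal description, which is what the Feller property requires.}
\begin{itemize}
\item[\textbf{(C)}] $b$ is bounded and continuous; $x\mapsto\int f(u)N(x,du)$ is continuous for all $f\in C_c(\rd\setminus\{0\})$; and $N(x,\{|u|=1\})=0$ for all $x$.
\item[\textbf{(M0)}] $\lambda$ is bounded and strictly positive, and $0<\alpha_{\min}\le\alpha(x)\le\alpha_{\max}<2$.
\item[\textbf{(M1)}] $\int(e\cdot\ell)^2\sigma(x,d\ell)>0$ for all $x\in\rd$ and $e\in\Sph$.
\item[\textbf{(N0)}] $\sup_x|\nu|(x,\{|u|>r\})$ is finite for every $r>0$ and tends to $0$ as $r\to\infty$.
\end{itemize}
The next three replace the conditions (M2), (N1) and (B1) of \cite{KKS}. The functions $\omega_\alpha,\omega_b:(0,1]\to[0,\infty)$ are non-decreasing.
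\begin{itemize}
\item[\textbf{(M$^*$)}] $\lambda$ is continuous, $x\mapsto\sigma(x,\cdot)$ is weakly continuous, and $|\alpha(x)-\alpha(y)|\le\omega_\alpha(r)$ for $|x-y|\le r\le1$, where
\begin{equation}\label{sqdini}
\int_0^1\omega_\alpha(r)^2\log\frac1r\,\frac{dr}r<\infty .
\end{equation}
\item[\textbf{(N$^*$)}] $\displaystyle\lim_{r\to0}\sup_x\int_{|u|\le r}|u|^{\alpha(x)}\,|\nu|(x,du)=0$.
\item[\textbf{(B$^*$)}] There is a bounded continuous $v:\rd\to\rd$ such that
\[
\beta_r(x):=b(x)-\int_{r<|u|\le1}u\,N(x,du)-r^{1-\alpha(x)}v(x)
\]
satisfies $|\beta_r(x)-\beta_r(y)|\le r^{1-\alpha(x)}\omega_b(r)$ for $|x-y|\le r\le1$, where $\int_0^1\omega_b(r)^2\,dr/r<\infty$.
\end{itemize}
The field $v$ collects the part of the compensated drift that scales like the jumps. This part only needs to be continuous. Example~\ref{ex-drift} gives simple forms of (B$^*$).

\begin{theorem}[Existence and uniqueness]\label{t1}
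Assume \textup{(C), (M0), (M1), (N0), (M$^*$), (N$^*$)} and \textup{(B$^*$)}. Then the martingale problem for $L$ is well-posed. Its solutions form a Feller process whose generator extends $(L,C^2_\infty)$. For all $t>0$ and $x\in\rd$ the transition probability has a density $p_t(x,\cdot)$, and $x\mapsto p_t(x,\cdot)$ is continuous in $L^1(\rd)$. In particular, the process is strong Feller.
\end{theorem}

\begin{theorem}[Sharpness of the condition on the index]\label{t2}
There is a function $\alpha:\R\to[\frac25,\frac35]$ with
\begin{equation}\label{border}
|\alpha(x)-\alpha(y)|\le\frac{C}{\log(1/r)\sqrt{\log\log(1/r)}},\qquad|x-y|\le r\le e^{-e},
\end{equation}
such that the following holds. The martingale problem for the operator with symbol $-|\xi|^{\alpha(x)}$ has solutions. For every solution $X$, the law of $X_t$ is singular with respect to Lebesgue measure for almost every $t>0$.
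\end{theorem}

Theorem~\ref{t2} concerns the density. We do not know whether uniqueness can fail for a merely continuous index. We also make no claim that (B$^*$) is optimal, and we do not extend the small-time expansions of the density in \cite[Section~3.2]{KKS}.

\section{Examples}\label{s-exa}

\begin{example}\label{ex-KKS}
We check that the hypotheses of \cite[Theorem~3.1]{KKS} imply ours. There $\alpha$, $\lambda$ and $\sigma$ are $\eta$-H\"older continuous, the last one in the Wasserstein distance. This gives (M$^*$). Next, $|\nu|(x,\{|u|\ge r\})\le Cr^{-\alpha(x)+\epsilon_\nu}$ for $r\le1$ with some $\epsilon_\nu>0$. This gives (N$^*$). Finally, $\hat b_t(x)=b(x)-\int_{t^{1/\alpha(x)}<|u|\le1}u\,N(x,du)$ is assumed to satisfy, with some $\mathfrak h,\epsilon>0$,
\[
|\hat b_t(x)-\hat b_t(y)|\le C\sum_{z\in\{x,y\}}\big(|x-y|^{1-\alpha(z)+\mathfrak h}+t^{-1+1/\alpha(z)}|x-y|^{\epsilon}\big),\qquad|x-y|\le1,\ t\le1 .
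\]
Take $v=0$. For $r>1/3$ the function $\beta_r$ is uniformly bounded, so let $|x-y|\le r\le1/3$ and $t=r^{\alpha(x)}$. Choose $x'$ with $|x'-x|=2r$. By H\"older continuity, $r^{\alpha(z)}$ is comparable to $t$, and $t^{1/\alpha(z)}$ to $r$, for $z\in\{x,y,x'\}$. Applying the bound to the pairs $(x,x')$ and $(x',y)$ gives
\[
|\hat b_t(x)-\hat b_t(y)|\le Cr^{1-\alpha(x)}(r^{\mathfrak h}+r^\epsilon).
\]
Now $\hat b_t(x)=\beta_r(x)$ and $\hat b_t(y)=\beta_{r'}(y)$, where $r'=t^{1/\alpha(y)}$ satisfies $|\log(r'/r)|\le Cr^{\eta/2}$. Hence $|\beta_{r'}(y)-\beta_r(y)|\le Cr^{1-\alpha(x)}(r^{\eta/2}+r^{\epsilon_\nu})$. So (B$^*$) holds with $\omega_b$ a multiple of a positive power.
\end{example}

\begin{example}\label{ex-drift}
Let $\nu=0$ and $\upsilon(x)=\lambda(x)\int\ell\,\sigma(x,d\ell)$. If $\alpha$ stays away from $1$, then $v=\upsilon/(1-\alpha)$ gives $\beta_r=b-v$. So for $\alpha_{\min}>1$ condition (B$^*$) is automatic, and for $\alpha_{\max}<1$ it restricts only the uncompensated drift $b-v$. If $\alpha\equiv1$ and $\upsilon=0$, then (B$^*$) holds with $v=b$. In all these cases $\lambda$ and $\sigma$ are arbitrary continuous data subject to (M0) and (M1).
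\end{example}

\begin{example}\label{ex-sde}
Let $Z$ be any non-degenerate symmetric $\alpha$-stable process, for instance one with independent coordinates. Consider
\[
dX_t=b(X_t)\,dt+A(X_{t-})\,dZ_t,
\]
where $b$ and $A$ are bounded and continuous and each $A(x)$ is invertible. If $\Sigma$ is the spherical measure of $Z$, then $\lambda(x)\sigma(x,\cdot)$ is the image of $|A(x)\ell|^\alpha\Sigma(d\ell)$ under $\ell\mapsto A(x)\ell/|A(x)\ell|$. It is weakly continuous in $x$. For $\alpha<1$ assume in addition that, for some $\theta>1/2$,
\[
|b(x)-b(y)|\le C|x-y|^{1-\alpha}\big(\log(e/|x-y|)\big)^{-\theta},\qquad|x-y|\le1 .
\]
Then Theorem~\ref{t1} gives uniqueness in law, the strong Feller property and a density. So a dominating drift can be combined with singular noise and a merely continuous coefficient $A$.
\end{example}

\begin{example}\label{ex-index}
Dini continuity of $\alpha$ implies \eqref{sqdini}, because $\omega_\alpha(r)\log(1/r)\le2\int_r^{\sqrt r}\omega_\alpha(s)\,ds/s$ is then bounded. For small $r$ let
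\[
\omega_\alpha(r)=\frac{C}{\log(1/r)\,(\log\log(1/r))^\theta}.
\]
The Dini condition requires $\theta>1$, and the condition in \cite{Ji} fails for every $\theta$. Theorem~\ref{t1} applies for all $\theta>1/2$. By Theorem~\ref{t2}, its conclusion is false for $\theta\le1/2$.
\end{example}

\section{The parametrix construction}\label{s-para}

\subsection{Localization}\label{s-loc}

Fix $x_0\in\rd$ and set
\begin{equation}\label{param}
\alpha_*=\alpha(x_0),\qquad\eps=\frac{\alpha_*}{16}<\frac18,\qquad p=\frac{4(d+1)}\eps,\qquad q=\frac p{p-1}.
\end{equation}
Let $\rho\in(0,1]$ be so small that $|\alpha-\alpha_*|\le\eps/16$ on $\overline B(x_0,\rho)$. Let $\pi$ be the nearest-point projection onto this ball. Choose a continuous $\zeta:\rd\to[0,1]$ that equals $1$ on $B(x_0,1)$ and $0$ outside $B(x_0,2)$. The \emph{localized operator} $\widetilde L$ has drift $b(\pi x)$, principal kernel $\mu(\pi x,du)$ and perturbation
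\[
\big(\I_{\{|u|\le1\}}+\zeta(x)\I_{\{|u|>1\}}\big)\,\nu(\pi x,du).
\]
Its jump kernel is non-negative, since on $\{|u|>1\}$ it is a convex combination of $N(\pi x,\cdot)$ and $\mu(\pi x,\cdot)$. As $\pi$ is $1$-Lipschitz, $\widetilde L$ satisfies all our conditions, with $v\circ\pi$ in place of $v$ and with bounds independent of $\rho$. Moreover, $\widetilde Lf=Lf$ on $B(x_0,\rho)$.

In Sections~\ref{s-frame} and~\ref{s-est} and in the appendices, $b,\alpha,\mu,\nu,N,v,\beta_r$ refer to $\widetilde L$. Thus
\begin{equation}\label{loc}
|\alpha(x)-\alpha_*|\le\eps/16\ \text{ for all }x,\qquad|\nu|(x,\{|u|>1\})=0\ \text{ for }x\notin B(x_0,2).
\end{equation}
We write $\widetilde L^xg(y)$ for the operator with characteristics frozen at $x$, applied to $g$ at the point $y$.

\subsection{The $L^p$ framework}\label{s-frame}

Let $E$ be the space of $F\in C^2(\rd)$ with
\[
\|F\|_E=\sup_z\jb z^{-\eps}\sum_{i=0}^2|\nabla^iF(z)|<\infty .
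\]
By (M0) and \eqref{loc}, the functionals
\[
\A_xF=v(x)\cdot\nabla F(0)+\int\big(F(z)-F(0)-z\cdot\nabla F(0)\I_{\{|z|\le1\}}\big)\mu(x,dz)
\]
are uniformly bounded in $E^*$. Put $b_k=\beta_{2^{-k}}$. Move the cut-off in \eqref{L} from $1$ to $2^{-k}$ and substitute $u=2^{-k}z$ in the $\mu$-integral. For every $k\ge0$ this gives
\begin{equation}\label{scale}
\widetilde L^xg(y)=2^{k\alpha(x)}\A_x\big[g(y+2^{-k}\,\cdot)\big]+b_k(x)\cdot\nabla g(y)+V_k^xg(y),
\end{equation}
where $V^x_kg(y)=\int\big(g(y+u)-g(y)-u\cdot\nabla g(y)\I_{\{|u|\le2^{-k}\}}\big)\nu(x,du)$.

We use the Littlewood--Paley inequalities \cite[Chapter~6]{Gr} in the form
\begin{equation}\label{LP}
\|(\Delta_kf)\|_{p,2}\le C\|f\|_p,\qquad\Big\|\sum_kg_k\Big\|_p\le C\|(g_k)\|_{p,2},
\end{equation}
where in the second one $g_k$ has spectrum in $\{2^{k-3}\le|\xi|\le2^{k+3}\}$. For functions of $(t,x)$, norms are taken over $\R^{1+d}$. Spatial inequalities such as \eqref{LP} carry over by integration in $t$.

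The following estimate is the core of the paper.

\begin{proposition}\label{key}
For every $\delta>0$ there are $\rho\in(0,1]$, $\Lambda\ge1$, $k_0\in\mathbb N$ and $C_\delta<\infty$ with the following property. For all $n>k_0$ and $f\in C_c^\infty(\R^{1+d})$ there are $U\in C_b^\infty(\R^{1+d})$ and a Borel function $Q\ge0$ such that
\[
\sup_t\|U(t,\cdot)\|_{C^\eps}\le C_\delta\|f\|_p,\qquad\|Q\|_p\le\delta\|f\|_p,
\]
and
\begin{equation}\label{keyineq}
\big|(\Lambda-\partial_t-\widetilde L^x)U(t,y)-S_nf(t,y)\big|\le Q(t,y)\qquad\text{whenever }|x-y|\le2^{-n}.
\end{equation}
\end{proposition}

Here $C^\eps$ is the space of bounded $\eps$-H\"older functions. Allowing $x\ne y$ in \eqref{keyineq} will let us treat solutions of the martingale problem that are not yet known to have densities.

\section{Proof of Theorem~\ref{t1} -- estimates for the parametrix}\label{s-est}

\subsection{A road map}

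On the frequency band $|\xi|\approx2^k$ we simplify \eqref{scale} in three ways. We replace $\A_x$ by a fixed functional with jumps of size at most $R$. We replace $2^{k\alpha(x)}$ and $b_k$ by smooth functions $a_k$ and $B_k$. We drop $V_k^x$. The resulting equation is solved approximately by a function $U_k$.

The errors from $\A_x$ are small but do not decay in $k$, so they are summed by orthogonality. The errors from $b_k$ are square summable over single bands. The errors from $\alpha$ are square summable over the blocks $2^j\le k<2^{j+1}$, and this is where \eqref{sqdini} enters.

The parameters are chosen in the order $\rho$ and $R$, then $k_0$, then $\Lambda$. Here $R$ is a large integer. Constants $c,C>0$ do not depend on these parameters, nor on $k,n,f$. Constants $C_R$ may depend on $R$. We write $o(1)$ for a quantity that depends only on $k_0$ and the data and tends to $0$ as $k_0\to\infty$. Throughout, $k_0$ exceeds a threshold depending on $R$, and frequency indices range over $k_0<k\le n$.

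\subsection{Choice of the approximation}

Let $I_j=\{k\in\mathbb N:2^j\le k<2^{j+1}\}$ and $h_j=2^{-\eps2^j}$. Define
\begin{gather}
\alpha_j=\alpha*h_j^{-d}\phi(\cdot/h_j),\qquad\gamma_j=2^j\omega_\alpha(2h_j),\qquad a_k=S_{k-4}\big(2^{k\alpha_j}\big)\quad(k\in I_j),\label{def-a}\\
B_k=\phi^{(k)}*b_k,\qquad w_k=\omega_b(2^{-k}),\qquad\partial_s\kappa^k_s(y)=-B_k(\kappa^k_s(y)),\quad\kappa^k_0(y)=y.\label{def-B}
\end{gather}
The spectrum of $a_k$ lies in $\{|\xi|\le2^{k-3}\}$. Since $B_k\in C_b^\infty$, the maps $\kappa^k_s$, $s\in\R$, are diffeomorphisms. The next two lemmas are proved in Appendix~\ref{appA}.

\begin{lemma}\label{l-a}
The sum of $\gamma_j^2$ over the blocks meeting $(k_0,\infty)$ is $o(1)$. For $k\in I_j$:
\begin{enumerate}
\item $|a_k2^{-k\alpha_j}-1|\le C2^{-k/2}$ and $\|\nabla a_k\|_\infty\le C2^{2\eps k}\inf a_k$;
\item if $|x-y|\le2^{-k}$, then $|\alpha(x)-\alpha_j(y)|\le2^{-j}\gamma_j$ and $\frac12\le2^{k\alpha(x)}/a_k(y)\le2$;
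\item $a_k(y)\le C\jb{2^k(y-y')}^{\eps/4}a_k(y')$ for all $y,y'$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l-B}
We have $\sum_{k>k_0}w_k^2=o(1)$. Put $r_k=2^{-3\eps k}$ and $s_k=8R/\inf a_k$. Then $s_k\le CR2^{-15\eps k}$, and:
\begin{enumerate}
\item $|b_k(x)-B_k(y)|\le Cw_k2^{-k}a_k(y)$ if $|x-y|\le2^{-k}$, and $|\nabla B_k|\le Cw_ka_k$;
\item $|B_l-B_k|\le C2^{-k}a_l$ for $l\ge k$;
\item $|\kappa^k_s(y)-y|\le r_k$ if $|s|\le s_k$, and $a_k(y')\le2a_k(y)$ if $|y-y'|\le5r_k$;
\item $\int_{\{y:\,sa_k(y)\le R\}}g(\kappa_s^k(y))\,dy\le2\int g$ for all $s\ge0$ and Borel $g\ge0$.
\end{enumerate}
\end{lemma}

Let $\A^R$ be $\A_{x_0}$ with the jump measure restricted to $\{|z|\le R\}$. Put
\[
A_kg(y)=\A^R[g(y+2^{-k}\cdot)],\qquad\Theta(\eta)=-\A^R[e^{i\eta\cdot(\cdot)}],
\]
so that $A_k$ has symbol $-\Theta(2^{-k}\xi)$. Fix an even real $\psi\in C_c^\infty(\{\frac14<|\eta|<4\})$ with $\psi=1$ on $\{\frac12\le|\eta|\le2\}$, and set
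\begin{equation}\label{def-K}
K_\tau(z)=(2\pi)^{-d}\int e^{i\eta\cdot z}\psi(\eta)e^{-\tau\Theta(\eta)}\,d\eta,\qquad\tau\ge0.
\end{equation}
This function is real, and $\partial_\tau K_\tau^{(k)}=A_kK^{(k)}_\tau$ and $K_0^{(k)}*\Delta_kf=\Delta_kf$. The following lemma is proved in Appendix~\ref{appB}.

\begin{lemma}\label{l-K}
\begin{enumerate}
\item $\sup_x\|\A_x-\A^R\|_{E^*}\le\varpi(\rho)+CR^{-\eps}$, where $\varpi(\rho)\to0$ as $\rho\to0$.
\item $|K_\tau|+|\nabla K_\tau|+|\partial_\tau K_\tau|\le C_R\jb\cdot^{-2}\Psi$ for $0\le\tau\le R$.
\item There is a function $H>0$, independent of $R$, such that $|\nabla H|\le CH$, $\int H(z)\log(2+|z|)\,dz\le C$, and
\[
\jb z^{\eps/4}|K_\tau(z)|\le Ce^{-c\tau}H(z)\qquad\text{for all }\tau\ge0.
\]
\end{enumerate}
\end{lemma}

We need three square function estimates, proved in Appendix~\ref{appC}. For integers $1\le m\le R$ let
\begin{equation}\label{def-T}
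T_{k,m}g(t,x)=\int_0^\infty\!\!\int a_k(y)\I_{\{sa_k(y)\le m\}}\,\phi^{(k)}(x-\kappa^k_s(y))\,g(t+s,y)\,dy\,ds .
\end{equation}

\begin{lemma}\label{l-conv}
For $h\in W^{1,1}(\rd)$,
\[
\|(h^{(k)}*g_k)\|_{p,2}\le C\|(g_k)\|_{p,2}\int(|h|+|\nabla h|)\log(2+|z|)\,dz.
\]
\end{lemma}

\begin{lemma}\label{l-tube}
$\|(T_{k,m}g_k)\|_{p,2}\le Cm^{d+1}\|(g_k)\|_{p,2}$.
\end{lemma}

\begin{lemma}\label{l-grand}
Let $g_k\in L^p(\rd)$ have spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, and put $F_k^y(z)=a_k(y)g_k(y+2^{-k}z)$. For a partition $\mathcal J$ of the set of indices and numbers $c_k\in[-1,1]$, define
\[
\G(y)=\sup_z\jb z^{-\eps}\sum_{i=0}^2\Big(\sum_{J\in\mathcal J}\Big|\sum_{k\in J}c_k\nabla^iF^y_k(z)\Big|^2\Big)^{1/2}.
\]
Then $\|\G\|_p\le C\|(a_kg_k)\|_{p,2}$, with $C$ independent of $\mathcal J$ and $(c_k)$.
\end{lemma}

Choose a smooth $\vartheta:[0,\infty)\to[0,1]$ with $\vartheta=1$ on $[0,R-1]$, $\vartheta=0$ on $[R,\infty)$ and $|\vartheta'|\le2$. For $f\in C_c^\infty(\R^{1+d})$ put $f_k=\Delta_kf$. With the abbreviation $\tau=sa_k(y)$, define
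\begin{equation}\label{def-U}
\begin{aligned}
\Gamma_k(s,x,y)&=e^{-\Lambda s}\vartheta(\tau)K^{(k)}_\tau(x-\kappa^k_s(y)),\\
U_k(t,x)&=\int_0^\infty\!\!\int\Gamma_k(s,x,y)f_k(t+s,y)\,dy\,ds .
\end{aligned}
\end{equation}
Then $U_k\in C_b^\infty(\R^{1+d})$, and its spectrum lies in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$.

\begin{lemma}\label{l-U}
\begin{enumerate}
\item $\|(a_kU_k)\|_{p,2}\le C\|f\|_p$.
\item $\|U_k\|_\infty+2^{-k}\|\nabla U_k\|_\infty+\big\|\sup_x|U_k(\cdot,x)|\big\|_{L^p(\R)}\le C_R2^{-2\eps k}\|f\|_p$.
\item $(\Lambda-\partial_t-a_kA_k-B_k\cdot\nabla)U_k=f_k+e_k$, where
\[
\Big\|\sum_ke_k\Big\|_p\le\big(CR^{d+1}e^{-cR}+C_R\,o(1)\big)\|f\|_p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa^k_s(y)$ and $z=2^k(x-\kappa)$. For $h\in\{H,\Psi\}$ we have $|\nabla h|\le Ch$, and hence $h\le C\,h*\phi$. Therefore
\begin{equation}\label{dom}
\int_0^\infty\!\!\int a_k(y)\I_{\{\tau\le m\}}h^{(k)}(x-\kappa)|f_k(t+s,y)|\,dy\,ds\le C\,h^{(k)}*T_{k,m}|f_k|(t,x).
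\end{equation}
Lemmas~\ref{l-conv} and~\ref{l-tube} and \eqref{LP} give
\begin{equation}\label{dom2}
\|(h^{(k)}*T_{k,m}|f_k|)\|_{p,2}\le Cm^{d+1}\|f\|_p.
\end{equation}

a) For $\tau\le R$, Lemmas~\ref{l-a}.c and~\ref{l-B}.c give $a_k(x)\le C\jb z^{\eps/4}a_k(y)$. By Lemma~\ref{l-K}.c and \eqref{dom},
\[
a_k|U_k|\le C\sum_{m=1}^Re^{-cm}H^{(k)}*T_{k,m}|f_k|.
\]
Now use \eqref{dom2} and $\sum_m m^{d+1}e^{-cm}<\infty$.

b) Lemma~\ref{l-K}.b, H\"older's inequality in $y$ and Lemma~\ref{l-B}.d yield
\[
|U_k(t,x)|+2^{-k}|\nabla U_k(t,x)|\le C_R2^{kd/p}\int_0^{s_k}\|f(t+s,\cdot)\|_p\,ds .
\]
Apply H\"older's inequality in $s$ for the first two terms of b), and Minkowski's inequality for the third. Then use $d/p\le\eps/4$ and $s_k\le s_k^{1/q}\le C_R2^{-7\eps k}$.

c) We have
\[
\partial_s\Gamma_k=\big(-\Lambda+a_k(y)A_k+B_k(\kappa)\cdot\nabla_x\big)\Gamma_k+a_k(y)e^{-\Lambda s}\vartheta'(\tau)K^{(k)}_\tau(x-\kappa),
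\]
where $A_k$ acts on $x$. In $\partial_tU_k$ we integrate by parts in $s$. The boundary term at $s=0$ is $-f_k$. This gives the stated equation with $e_k=e_k'+e_k''$, where
\begin{align*}
e_k'&=\iint a_k(y)e^{-\Lambda s}\vartheta'(\tau)K^{(k)}_\tau(x-\kappa)\,f_k(t+s,y)\,dy\,ds,\\
e_k''&=\iint\Big[(a_k(y)-a_k(x))A_k\Gamma_k+(B_k(\kappa)-B_k(x))\cdot\nabla_x\Gamma_k\Big]f_k(t+s,y)\,dy\,ds .
\end{align*}
The function $e'_k$ has spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$. As $\vartheta'$ is supported in $[R-1,R]$, we have $|e_k'|\le Ce^{-cR}H^{(k)}*T_{k,R}|f_k|$. So \eqref{LP} and \eqref{dom2} give $\|\sum e'_k\|_p\le CR^{d+1}e^{-cR}\|f\|_p$.

For $\tau\le R$ we have $|x-y|\le r_k+2^{-k}|z|$. Lemma~\ref{l-a}.a then gives
\[
|a_k(y)-a_k(x)|\le C2^{-\eps k}\jb z\,a_k(y).
\]
On the segment from $\kappa$ to $x$ we have $a_k\le C\jb z\,a_k(y)$. So by Lemma~\ref{l-B}.a,
\[
|B_k(\kappa)-B_k(x)|\le Cw_k2^{-k}\jb z^2a_k(y).
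\]
Lemma~\ref{l-K}.b and \eqref{dom} now yield $|e''_k|\le C_R(2^{-\eps k}+w_k)\,\Psi^{(k)}*T_{k,R}|f_k|$. The Cauchy--Schwarz inequality in $k$ and \eqref{dom2} give $\|\sum e_k''\|_p\le C_R\,o(1)\|f\|_p$.
\end{proof}

\subsection{Decomposition of the error. Proof of Proposition~\ref{key}}

Put
\[
U=U_0+\sum_{k_0<k\le n}U_k,\qquad U_0(t,\cdot)=\int_0^\infty e^{-\Lambda s}S_{k_0}f(t+s,\cdot)\,ds .
\]
Then $(\Lambda-\partial_t)U_0=S_{k_0}f$. Young's and H\"older's inequalities give $\|U_0\|_\infty+\|\nabla U_0\|_\infty\le C(k_0)\|f\|_p$. Lemma~\ref{l-U}.b gives $\|U_k(t,\cdot)\|_{C^\eps}\le C_R2^{-\eps k}\|f\|_p$. Together these prove the bound on $U$ in $C^\eps$.

Fix $t$ and $|x-y|\le2^{-n}$, and write $F_k(z)=a_k(y)U_k(t,y+2^{-k}z)$. By \eqref{scale} and Lemma~\ref{l-U}.c,
\[
(\Lambda-\partial_t-\widetilde L^x)U(t,y)-S_nf(t,y)=\sum_ke_k(t,y)-D_1-D_2-D_3-D_4-D_5,
\]
where
\begin{align*}
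D_1&=(\A_x-\A^R)\sum_kF_k, & D_2&=\A_x\sum_k\Big(\frac{2^{k\alpha(x)}}{a_k(y)}-1\Big)F_k,\\
D_3&=\sum_k(b_k(x)-B_k(y))\cdot\nabla U_k(t,y), & D_4&=\sum_kV^x_kU_k(t,y),\qquad D_5=\widetilde L^xU_0(t,y).
\end{align*}
We bound each term by a function of $(t,y)$ alone. We use Lemma~\ref{l-grand} with $g_k=U_k(t,\cdot)$ and three choices of the data:
\begin{itemize}
\item $\G^{\rm all}$: a single block, and $c_k=1$;
\item $\G^{\rm sep}$: all blocks are singletons, and $c_k=1$;
\item $\G^l$ for $l\ge1$: the blocks $I_j\cap(k_0,n]$, and $c_k=(k2^{-j-1})^l$ for $k\in I_j$.
\end{itemize}
By Lemma~\ref{l-U}.a, each of these functions has norm at most $C\|f\|_p$ in $L^p(\R^{1+d})$.

\medskip\noindent\emph{Estimate of $D_1$.}
Lemma~\ref{l-K}.a gives $|D_1|\le(\varpi(\rho)+CR^{-\eps})\G^{\rm all}$.

\medskip\noindent\emph{Estimate of $D_2$.}
Put $\theta_j=2^{j+1}(\alpha(x)-\alpha_j(y))\log2$. By Lemma~\ref{l-a} we have $|\theta_j|\le2\gamma_j\le1$, and for $k\in I_j$
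\[
\frac{2^{k\alpha(x)}}{a_k(y)}-1=e^{k2^{-j-1}\theta_j}-1+O(2^{-k/2})=\sum_{l\ge1}\frac{\theta_j^l}{l!}(k2^{-j-1})^l+O(2^{-k/2}).
\]
The number $\theta_j$ is the same for all $k$ in the block. We apply the Cauchy--Schwarz inequality in $j$ to the main term, and in $k$ to the remainder. This gives
\[
|D_2|\le C\Big(\sum_j\gamma_j^2\Big)^{1/2}\sum_{l\ge1}\frac{\G^l}{l!}+C2^{-k_0/2}\G^{\rm sep}\le o(1)\Big(\sum_{l\ge1}\frac{\G^l}{l!}+\G^{\rm sep}\Big).
\]

\medskip\noindent\emph{Estimate of $D_3$.}
By Lemma~\ref{l-B}.a, $|D_3|\le C\sum_kw_k|\nabla F_k(0)|\le o(1)\G^{\rm sep}$.

\medskip\noindent\emph{Estimate of $D_4$.}
We have $\|F_k\|_E\le\G^{\rm sep}$. By Taylor's formula and Lemma~\ref{l-a}.b, the integrand of $V^x_kU_k(t,y)$ is at most
\[
C\G^{\rm sep}\,2^{-k\alpha(x)}\min\{(2^k|u|)^2,(2^k|u|)^\eps\}.
\]
Let $|u|\le1$. Since $2\eps\le\alpha(x)\le\alpha_{\max}<2$, the sum of these bounds over $k>k_0$ is at most $C\G^{\rm sep}\min\{|u|^{\alpha(x)},2^{-\eps k_0}\}$. By (N$^*$) and (N0), its integral over $\{|u|\le1\}$ with respect to $|\nu|(x,du)$ is at most $o(1)\G^{\rm sep}$, uniformly in $x$.

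By \eqref{loc} and (N0), the jumps with $|u|>1$ contribute at most
\[
C\I_{B(x_0,3)}(y)\sum_k\|U_k(t,\cdot)\|_\infty.
\]
By Lemma~\ref{l-U}.b, this function has $L^p$ norm at most $C_R\,o(1)\|f\|_p$.

\medskip\noindent\emph{Estimate of $D_5$.}
Let $g=U_0(t,\cdot)$. Separating the large jumps of $\nu$ as before, we get
\[
|D_5|\le C\|g(y+\cdot)\|_E+C\I_{B(x_0,3)}(y)\|g\|_\infty.
\]
The embedding $W^{1,p}\subset L^\infty$ gives
\[
\|g(y+\cdot)\|_E^p\le C\sum_{i\le3}\int\jb z^{-\eps p}|\nabla^ig(y+z)|^pdz.
\]
Since $\eps p>d$, our bound for $D_5$ has $L^p(dy)$ norm at most $C\|g\|_{W^{3,p}}$. By Young's inequality, its norm in $L^p(\R^{1+d})$ is at most $C(k_0)\Lambda^{-1}\|f\|_p$.

\medskip
Let $Q$ be the sum of $|\sum e_k|$ and these five bounds. Then \eqref{keyineq} holds, and
\[
\|Q\|_p\le\Big[C\big(\varpi(\rho)+R^{-\eps}+R^{d+1}e^{-cR}\big)+C_R\,o(1)+C(k_0)\Lambda^{-1}\Big]\|f\|_p .
\]
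We choose $\rho$ and $R$, then $k_0$, then $\Lambda$, so that each of the three summands is at most $\delta/3$. This proves Proposition~\ref{key}.\qed

\section{Proof of Theorem~\ref{t1} -- the martingale problem}\label{s-mart}

\subsection{Existence}\label{s-ex}

This subsection uses only (C), (M0), (N0) and (N$^*$). These give, uniformly in $x$,
\[
\int_{|u|\le r}|u|^2N(x,du)\to0\quad(r\to0),\qquad N(x,\{|u|>r\})\to0\quad(r\to\infty).
\]
Together with (C), this shows that $L$ maps $C^2_\infty$ into $C_\infty$. Take $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi(0)=1$. Then
\[
\mathsf h(r):=\sup_x\big\|L[\chi((\cdot-x)/r)]\big\|_\infty
\]
is finite and tends to $0$ as $r\to\infty$.

A densely defined operator on $C_\infty$ with the positive maximum principle has a c\`adl\`ag solution of its martingale problem in the one-point compactification, for every initial law \cite[Theorem~4.5.4]{EK}. This applies to $L$. Since $\chi(\cdot/r)\to1$ and $\mathsf h(r)\to0$, the solution is c\`adl\`ag in $\rd$ \cite[Theorem~4.3.8]{EK}. By optional stopping, every solution started at $x$ satisfies
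\begin{equation}\label{exit}
\Pp\Big(\sup_{s\le t}|X_s-x|>r\Big)\le t\,\mathsf h(r).
\end{equation}
Multiplying by cut-off functions extends the martingale property to $C_b^2$. Hence, for $U\in C_b^\infty(\R^{1+d})$ and $\Lambda>0$,
\begin{equation}\label{dynkin}
\Ee\,U(0,X_0)=\Ee\int_0^\infty e^{-\Lambda t}(\Lambda-\partial_t-L)U(t,X_t)\,dt .
\end{equation}

\subsection{Integrability and uniqueness for the localized operator}

Fix a Schwartz function $\Phi\ge0$ with spectrum in the unit ball and $\Phi>0$ on $\overline B(0,2)$. One can take the squared modulus of the Fourier transform of a non-negative bump supported in $B(0,1/4)$. Choose $C_1$ with $\phi\le C_1\Phi*\phi$, and put $C_2=\max\{1,C_1\|\Phi\|_1\}$. We apply Proposition~\ref{key} with $\delta=1/(2C_2)$. This fixes $\rho=\rho(x_0)$ and $\Lambda$.

\begin{proposition}\label{p-loc}
The martingale problem for $\widetilde L$ is well-posed. For each solution, the measure
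\[
\mm(dt,dx)=\I_{\{t\ge0\}}e^{-\Lambda t}\Pp(X_t\in dx)\,dt
\]
has a density in $L^q(\R^{1+d})$. The densities $\mm^x$ of the solutions started at $x$ satisfy $\|\mm^x-\mm^{x'}\|_q\le2C_\delta|x-x'|^\eps$.
\end{proposition}

\begin{proof}
Take any solution, and let
\[
\mm_n(t,y)=\I_{\{t\ge0\}}e^{-\Lambda t}\,\Ee\,\phi^{(n)}(X_t-y).
\]
This function is non-negative, bounded and integrable, so it lies in $L^q$. Given $f$ and $n$, let $U$ and $Q$ be as in Proposition~\ref{key}. Apply \eqref{dynkin} for $\widetilde L$ to $U(t,x-w)$, and note that $\widetilde L[U(t,\cdot-w)](x)=\widetilde L^xU(t,x-w)$. Integrate against $\phi^{(n)}(w)\,dw$. As $|w|\le2^{-n}$, \eqref{keyineq} gives
\[
\Big|\int\mm_nS_nf\Big|\le\|U\|_\infty+\int\mm_nQ\le\big(C_\delta+\delta\|\mm_n\|_q\big)\|f\|_p .
\]
By duality, $\|S_n\mm_n\|_q\le C_\delta+\delta\|\mm_n\|_q$. Because $\mm$ is positive,
\[
0\le\mm_n\le C_1\Phi^{(n)}*\mm_n=C_1\Phi^{(n)}*S_n\mm_n.
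\]
Thus $\|\mm_n\|_q\le C_2\|S_n\mm_n\|_q$. By the choice of $\delta$, we get $\|\mm_n\|_q\le2C_2C_\delta$ for all $n>k_0$. Since $\mm_n\to\mm$ as distributions, $\mm$ has a density in $L^q$.

Now let $X$ and $X'$ be two solutions, and let $g\in L^q$ be the difference of their densities. By \eqref{dynkin} and \eqref{keyineq} with $x=y$,
\[
\Big|\int g\,S_nf\Big|\le\big|\Ee\,U(0,X_0)-\Ee\,U(0,X_0')\big|+\tfrac12\|g\|_q\|f\|_p .
\]
The first term on the right vanishes if the initial laws agree. It is at most $C_\delta|x-x'|^\eps\|f\|_p$ if they are $\delta_x$ and $\delta_{x'}$. Let $n\to\infty$ and take the supremum over $\|f\|_p\le1$. In the second case we obtain the asserted bound.

In the first case we obtain $g=0$. So $X_t$ and $X'_t$ have the same law for almost every $t$, and by right-continuity for every $t$. Uniqueness of one-dimensional distributions for all initial laws implies uniqueness of the law of the solution \cite[Corollary~4.4.3]{EK}. Existence was shown in Section~\ref{s-ex}.
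\end{proof}

\subsection{Well-posedness and the Feller properties}

We use two localization theorems \cite[Theorems~4.6.1 and~4.6.2]{EK}. First, well-posedness implies uniqueness for the problem stopped on leaving any open set. Second, existence for all initial laws, together with uniqueness for the stopped problems in a countable open cover, implies well-posedness.

The stopped problems for $L$ and $\widetilde L$ in $B(x_0,\rho(x_0))$ coincide, and countably many of these balls cover $\rd$. So the martingale problem for $L$ is well-posed. Its solutions $\Pp_x$ depend measurably on $x$ and form a Markov family \cite[Theorems~4.4.2 and~4.4.6]{EK}. Let $P_t$ be its transition function.

Fix $x_0$, $0<h<T$ and a Borel function $f$ with $|f|\le1$. The Markov property gives
\begin{equation}\label{avg}
P_Tf(x)=\frac1h\,\Ee_x\int_0^hP_{T-s}f(X_s)\,ds .
\end{equation}
Let $x\in B(x_0,\rho/2)$. The solutions for $L$ and $\widetilde L$ started at $x$ have the same law until they leave $B(x_0,\rho)$. By \eqref{exit}, this happens by time $h$ with probability at most $h\,\mathsf h(\rho/4)$. Therefore
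\[
|P_Tf(x)-P_Tf(x_0)|\le4h\,\mathsf h(\rho/4)+h^{-1}e^{\Lambda h}\|\mm^x-\mm^{x_0}\|_1 .
\]
The functions $\mm^x$ are non-negative, have integral $1/\Lambda$, and converge in $L^q$ to $\mm^{x_0}$ as $x\to x_0$. By Scheff\'e's lemma they converge in $L^1$. Letting $x\to x_0$ and then $h\to0$ shows that $x\mapsto P_T(x,\cdot)$ is continuous in total variation.

Together with \eqref{exit}, this gives $P_tC_\infty\subset C_\infty$ and $\|P_tf-f\|_\infty\to0$ as $t\to0$ for $f\in C_\infty$. So the process is Feller and strong Feller. For $f\in C^2_\infty$ we have $Lf\in C_\infty$ and $P_tf-f=\int_0^tP_sLf\,ds$. Hence the generator extends $L$.

\subsection{The transition density}

Let $\Xi\subset[0,\infty)\times\rd$ be a Borel set of Lebesgue measure zero. Put
\[
\tau_\Xi=\inf\Big\{t:\int_0^t\I_\Xi(s,X_s)\,ds>0\Big\}.
\]
Proposition~\ref{p-loc}, applied with $x_0=x$, shows that $\Pp_x(\tau_\Xi>0)=1$. This holds for every $x$ and every such $\Xi$, in particular for time shifts of $\Xi$. If $\tau_\Xi<\infty$ had positive probability, the strong Markov property at $\tau_\Xi$ would contradict the definition of $\tau_\Xi$. Thus
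\begin{equation}\label{null}
\Ee_x\int_0^\infty\I_\Xi(s,X_s)\,ds=0\qquad\text{for all }x.
\end{equation}
Let $A\subset\rd$ be a Borel null set. Taking $\Xi=[0,\infty)\times A$ shows that, for each $z$, $P_t(z,A)=0$ for almost every $t$. By Fubini's theorem,
\[
\{(s,z):0\le s<T,\ P_{T-s}(z,A)>0\}
\]
is a null set. Apply \eqref{null} to this set and use \eqref{avg} with $f=\I_A$. We get $P_T(x,A)=0$ for every $T>0$ and every $x$. So the density exists, and continuity in total variation is continuity in $L^1$. This completes the proof of Theorem~\ref{t1}.\qed

\section{Proof of Theorem~\ref{t2}}\label{s-sing}

Let $N_j=2^{20^j}$ for $j\ge0$, and define
\[
\alpha^{[j]}(x)=\frac12+\sum_{i=1}^j\frac{\cos(N_ix)}{\sqrt i\,\log N_i},\qquad\alpha=\lim_{j\to\infty}\alpha^{[j]}.
\]
All these functions take values in $[\frac25,\frac35]$, because $\sum_{i\ge1}1/\log N_i<1/10$. Let $|x-y|\le r$ with $N_{j+1}^{-1}<r\le N_j^{-1}$ and $j\ge1$. Then
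\[
|\alpha(x)-\alpha(y)|\le\sum_{i\le j}\frac{N_ir}{\sqrt i\log N_i}+\sum_{i>j}\frac2{\sqrt i\log N_i}\le\frac C{\sqrt j\log N_j}.
\]
Here $\log(1/r)$ is comparable to $\log N_j$, and $\log\log(1/r)$ to $j$. This proves \eqref{border}.

The operator $L$ with $Le^{i\xi x}=-|\xi|^{\alpha(x)}e^{i\xi x}$ has the form \eqref{L} with $b=0$, $\nu=0$, $\sigma=\frac12(\delta_1+\delta_{-1})$, and $\lambda$ a smooth positive function of $\alpha$. Solutions exist by Section~\ref{s-ex}. Take any solution and put $\mm=\int_0^\infty e^{-t}\Pp(X_t\in\cdot)\,dt$. By \eqref{dynkin},
\begin{equation}\label{res}
\Big|\int Lg\,d\mm\Big|\le2\|g\|_\infty,\qquad g\in C_b^\infty(\R;\mathbb C).
\end{equation}
For $j\ge1$ define
\[
\theta_j(x)=(\alpha-\alpha^{[j-1]})(x)\log N_j=\sum_{i\ge j}\frac{20^{j-i}}{\sqrt i}\cos(N_ix),\qquad\psi_j(x)=e^{\theta_j(x)}\cos(N_jx).
\]
Note that $|\theta_j|\le2/\sqrt j$. We compare the behaviour of the functions $\psi_j$ under $\mm$ and under Lebesgue measure.

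\medskip\noindent\emph{Step 1.}
We claim that for every smooth real $2\pi$-periodic $h$ with $\|h\|_{C^2}\le CN_{j-1}^2$,
\begin{equation}\label{orth}
\Big|\int h\psi_j\,d\mm\Big|\le CN_j^{-1/10}.
\end{equation}
Put $G=hN_j^{-\alpha^{[j-1]}}$ and $g=Ge^{iN_jx}$. Since $N_{j-1}=N_j^{1/20}$,
\[
\|G\|_{C^2}\le CN_{j-1}^4(\log N_j)^2N_j^{-2/5}\le CN_j^{-1/10}.
\]
For integers $\eta$ and $0<a\le1$ we have $\big||N_j+\eta|^a-N_j^a\big|\le|\eta|$. Expanding $G$ in a Fourier series gives
\[
\big|Lg+N_j^{\alpha}g\big|\le\sum_{\eta\in\mathbb Z}|\eta||\widehat G(\eta)|\le C\|G\|_{C^2}.
\]
The real part of $N_j^\alpha g$ is $h\psi_j$. So \eqref{orth} follows from \eqref{res}.

\medskip\noindent\emph{Step 2.}
For $i<j$, the function
\[
h=\cos(N_ix)\exp\big((\alpha^{[j-1]}-\alpha^{[i-1]})\log N_i\big)
\]
satisfies $\|h\|_{C^2}\le CN_{j-1}^2$ and $|h-\psi_i|\le C20^{i-j}$. By \eqref{orth}, $|\int\psi_i\psi_j\,d\mm|\le C20^{-|i-j|}$, and this also holds for $i=j$. Set
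\[
\Sigma_J=\sum_{j\le J}\frac1j,\qquad Y_J=\frac1{\Sigma_J}\sum_{j\le J}\frac{\psi_j}{\sqrt j}.
\]
Then $\int Y_J^2\,d\mm\le C/\Sigma_J\to0$.

\medskip\noindent\emph{Step 3.}
We have $e^{\theta_j}=1+\theta_j+O(1/j)$ and $|\theta_j-j^{-1/2}\cos(N_jx)|\le j^{-1/2}/19$. Hence
\[
\frac{\psi_j(x)}{\sqrt j}\ge\frac{\cos(N_jx)}{\sqrt j}+\frac{\cos(2N_jx)}{2j}+\Big(\frac12-\frac1{19}\Big)\frac1j-\frac C{j^{3/2}} .
\]
By orthogonality, the sum over $j\le J$ of the two oscillating terms has norm $O(\Sigma_J^{1/2})$ in $L^2(0,2\pi)$.

So along a suitable subsequence, $Y_J\to0$ holds $\mm$-almost everywhere, while $\liminf Y_J\ge1/3$ holds Lebesgue-almost everywhere. Thus $\mm$ is concentrated on a Lebesgue null set $A$. It follows that $\Pp(X_t\in A)=1$ for almost every $t$.\qed

\appendix
\section{Properties of $a_k$, $B_k$ and the flows}\label{appA}

\begin{proof}[Proof of Lemma~\ref{l-a}]
For large $j$, monotonicity of $\omega_\alpha$ gives
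\[
\int_{2h_j}^{2h_{j-1}}\omega_\alpha(r)^2\log\frac1r\,\frac{dr}r\ge c\,4^j\omega_\alpha(2h_j)^2=c\gamma_j^2 .
\]
So the first assertion follows from \eqref{sqdini}.

a) We have $\|\nabla\alpha_j\|_\infty\le C/h_j\le C2^{\eps k}$. By \eqref{loc}, the oscillation of $\alpha_j$ is at most $\eps/8$. Hence
\[
\|\nabla2^{k\alpha_j}\|_\infty\le Ck2^{\eps k+\eps k/8}\inf2^{k\alpha_j}\le C2^{2\eps k}\inf2^{k\alpha_j}.
\]
Now use $\|S_{k-4}g-g\|_\infty\le C2^{-k}\|\nabla g\|_\infty$, $\|\nabla S_{k-4}g\|_\infty\le C\|\nabla g\|_\infty$ and $2\eps<1/2$.

b) The first bound holds because $2^{-k}\le h_j$. It gives $k|\alpha(x)-\alpha_j(y)|\le2\gamma_j$. Together with a), this proves the second bound for large $k_0$.

c) If $|y-y'|\le2^{-k/2}$, then $a_k(y)/a_k(y')$ is bounded by a). Otherwise, by b) and \eqref{loc}, this ratio is at most $4\cdot2^{\eps k/8}\le4\jb{2^k(y-y')}^{\eps/4}$.
\end{proof}

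\begin{proof}[Proof of Lemma~\ref{l-B}]
Square summability of $(w_k)$ follows from (B$^*$) and monotonicity. By Lemma~\ref{l-a}.b, $s_k\le16R2^{-k(\alpha_*-\eps/16)}\le16R2^{-15\eps k}$.

a) By (B$^*$), $|b_k(y')-b_k(y)|\le w_k2^{-k}2^{k\alpha(y)}$ for $|y'-y|\le2^{-k}$. Both bounds follow from this and Lemma~\ref{l-a}.b, using $\int\phi=1$ and $\int\nabla\phi=0$.

b) By (M0), (N0) and (N$^*$), we have $N(y,\{2^{-i}<|u|\le2^{1-i}\})\le C2^{i\alpha(y)}$ for $i\ge1$. As $b$ and $v$ are bounded,
\begin{equation}\label{incr}
|b_0(y)|\le C,\qquad|b_i(y)-b_{i-1}(y)|\le C2^{-i}2^{i\alpha(y)}.
\end{equation}
Summing over $k<i\le l$ gives $|b_l(y)-b_k(y)|\le C2^{-k}2^{l\alpha(y)}$. By a), the differences $B_k-b_k$ and $B_l-b_l$ satisfy the same bound.

c) By \eqref{incr}, $\|B_k\|_\infty\le Ck\big(1+2^{k(\alpha_*+\eps/16-1)}\big)$. Hence
\[
s_k\|B_k\|_\infty\le CRk\big(2^{-15\eps k}+2^{-k(1-\eps/8)}\big)\le CR2^{-4\eps k}.
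\]
This is at most $r_k$ for large $k_0$. The bound on $a_k$ follows from Lemma~\ref{l-a}.a.

d) If $sa_k(y)\le R$, then a) and c) give $\int_0^s|\operatorname{div}B_k(\kappa^k_r(y))|\,dr\le Cw_kR\le\log2$ for large $k_0$. By Liouville's formula, $\det\nabla\kappa^k_s(y)\ge1/2$. Now change variables.
\end{proof}

\section{Properties of $\A_x$ and $K_\tau$}\label{appB}

\begin{proof}[Proof of Lemma~\ref{l-K}]
a) For $\|F\|_E\le1$ consider the function
\[
(a,\ell)\mapsto\int_0^\infty\big(F(r\ell)-F(0)-r\ell\cdot\nabla F(0)\I_{\{r\le1\}}\big)r^{-1-a}\,dr
\]
on $[15\eps,\alpha_{\max}]\times\Sph$. These functions are uniformly bounded and equicontinuous. Indeed, the contributions of small and large $r$ are uniformly small, and on compact $r$-intervals the integrand is uniformly Lipschitz in $(a,\ell)$.

Weak convergence of probability measures on $\Sph$ is uniform over bounded equicontinuous families. Since $\alpha,\lambda,v$ are continuous and $\sigma$ is weakly continuous, $\|\A_x-\A_{x_0}\|_{E^*}\to0$ as $x\to x_0$. The localized characteristics take their values from $\overline B(x_0,\rho)$, which gives the term $\varpi(\rho)$. Finally,
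\[
\|\A_{x_0}-\A^R\|_{E^*}\le2\int_{|z|>R}\jb z^\eps\mu(x_0,dz)\le CR^{-\eps}.
\]

b) The jump measure of $\A^R$ has compact support, so $\Theta$ is smooth. Integrate by parts in \eqref{def-K}.

c) We have $1-\cos t\ge t^2/3$ for $|t|\le1$. So by (M1) there is $c>0$ with
\[
\int_{|z|\le1/4}(1-\cos(\eta\cdot z))\,\mu(x_0,dz)\ge3c\qquad\text{for }\tfrac14\le|\eta|\le4 .
\]
Fix $R_0\ge1$ such that the restriction $\mathsf n$ of $\mu(x_0,\cdot)$ to $\{|z|>R_0\}$ satisfies $\int\jb z^\eps\mathsf n(dz)\le c/2$. Let $K^0_\tau$ be the kernel \eqref{def-K} for $R=R_0$. Integration by parts gives
\[
|K^0_\tau|\le C(1+\tau)^{d+2}e^{-3c\tau}\Psi\le Ce^{-2c\tau}\Psi.
\]
For $R\ge R_0$ let $\mathsf n_R$ be the restriction of $\mathsf n$ to $\{|z|\le R\}$. Expanding the exponential of the corresponding part of $\Theta$, we get
\[
K_\tau(z)=e^{-\tau\mathsf n_R(\rd)}\sum_{j\ge0}\frac{\tau^j}{j!}\int K^0_\tau(z+u)\,\mathsf n_R^{*j}(du).
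\]
Use $\tau^j/j!\le c^{-j}e^{c\tau}$ and $\mathsf n_R\le\mathsf n$. This proves the bound in c) with
\[
H(z)=\jb z^{\eps/4}\int\Psi(z+u)\,\mathsf p(du),\qquad\mathsf p=\sum_{j\ge0}c^{-j}\mathsf n^{*j}.
\]
The weight $\jb\cdot^\eps$ is submultiplicative, so $\int\jb u^\eps\mathsf p(du)\le2$. Hence $\int H\log(2+|z|)\,dz\le C$. The bound $|\nabla H|\le CH$ is inherited from $\Psi$ and $\jb\cdot^{\eps/4}$.
\end{proof}

\section{Square function estimates}\label{appC}

\begin{proof}[Proof of Lemma~\ref{l-conv}]
We use the theorem of Benedek, Calder\'on and Panzone \cite{BCP}. It states that a convolution operator on $\ell^2$-valued functions has $L^p$ norm at most $C_{p,d}A$, if its $L^2$ norm is at most $A$ and its kernel $\mathcal K$ satisfies
\[
\int_{|x|>2|y|}\|\mathcal K(x-y)-\mathcal K(x)\|\,dx\le A\qquad\text{for all }y\neq0.
\]
Here $\mathcal K$ is diagonal with entries $h^{(k)}$, and the $L^2$ norm is at most $\|h\|_1$. The integral above is at most
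\[
\sum_{k:\,2^k|y|\le1}2^k|y|\,\|\nabla h\|_1+2\sum_{k:\,2^k|y|>1}\int_{|z|>2^k|y|}|h|\,dz\le2\|\nabla h\|_1+C\int|h|\log(2+|z|)\,dz .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-tube}]
Consider the tubes
\[
\Z_k(t,y)=\big\{(t-s,x):0\le s\le m/a_k(y),\ |x-\kappa^k_s(y)|\le2^{-k}\big\}.
\]
Their measure is $|B(0,1)|\,m2^{-kd}/a_k(y)$. Let $\mathcal Mh(t,y)$ be the maximum over $k$ of the averages of $|h|$ on $\Z_k(t,y)$.

\medskip\noindent\emph{Step 1: intersecting tubes.}
Suppose that $l\ge k$ and that $\Z_l(t',y')$ meets $\Z_k(t,y)$. We claim that
\begin{equation}\label{engulf}
|t-t'|\le8m/a_k(y),\qquad|y'-\kappa^k_{t-t'}(y)|\le Cm2^{-k}.
\end{equation}
Let $(t_*,x_*)$ be a common point, and put $s=t-t_*$ and $s'=t'-t_*$. By Lemma~\ref{l-B}.c, $|y-y'|\le4r_k$. With Lemma~\ref{l-a}.b this gives
\[
a_l(y')\ge\tfrac14a_k(y')\ge\tfrac18a_k(y).
\]
So $s$ and $s'$ both lie in $[0,8m/a_k(y)]$, which proves the first inequality in \eqref{engulf}.

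For $0\le r\le s'$ set $\xi(r)=\kappa^l_{s'-r}(y')$ and $\eta(r)=\kappa^k_{s-r}(y)$. Then $\dot\xi=B_l(\xi)$ and $\dot\eta=B_k(\eta)$. Comparison with $x_*$ gives $|\xi(0)-\eta(0)|\le2^{1-k}$. Both curves stay in $\overline B(y,5r_k)$, and $\xi$ stays in $\overline B(y',r_l)$. By Lemma~\ref{l-B},
\[
|\dot\xi-\dot\eta|\le|B_l(\xi)-B_k(\xi)|+|B_k(\xi)-B_k(\eta)|\le C2^{-k}a_l(y')+Cw_ka_k(y)|\xi-\eta|.
\]
We have $s'a_l(y')\le m$, and $w_ks'a_k(y)\le8Rw_k\le1$ for large $k_0$. Gronwall's lemma gives $|\xi(s')-\eta(s')|\le Cm2^{-k}$. This is the second inequality in \eqref{engulf}.

\medskip\noindent\emph{Step 2: the maximal inequality.}
Let $h\in L^1$ and $\varsigma>0$. Consider all tubes on which the average of $|h|$ exceeds $\varsigma$. For $k=k_0+1,\dots,n$ in turn, select a maximal disjoint family of such tubes of index $k$ that avoid those already selected. The selected tubes have total measure at most $\|h\|_1/\varsigma$. Their measures are bounded below, so there are finitely many.

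Every point $(t',y')$ with $\mathcal Mh(t',y')>\varsigma$ has a tube that meets a selected tube $\Z_k(t,y)$ of equal or smaller index. It therefore satisfies \eqref{engulf}. The set of all points satisfying \eqref{engulf} has measure at most $Cm^d|\Z_k(t,y)|$. Hence
\[
|\{\mathcal Mh>\varsigma\}|\le Cm^d\|h\|_1/\varsigma.
\]
As $\mathcal M$ is a contraction on $L^\infty$, Marcinkiewicz interpolation gives $\|\mathcal Mh\|_{p^*}\le Cm^d\|h\|_{p^*}$ for $p^*=p/(p-2)$.

\medskip\noindent\emph{Step 3: duality.}
On the support of the integrand in \eqref{def-T} we have $|x-y|\le2r_k$, so $a_k(x)/2\le a_k(y)\le2a_k(x)$. Lemma~\ref{l-B}.d then gives $T_{k,m}1\le8m$. Hence $|T_{k,m}g|^2\le8m\,T_{k,m}|g|^2$. For $h\ge0$ the adjoint operator satisfies
\[
T^*_{k,m}h(t,y)=a_k(y)\int_0^{m/a_k(y)}\!\!\int\phi^{(k)}(x-\kappa^k_s(y))\,h(t-s,x)\,dx\,ds\le Cm\,\mathcal Mh(t,y).
\]
Consequently,
\[
\int\sum_k|T_{k,m}g_k|^2\,h\le Cm^2\int\sum_k|g_k|^2\,\mathcal Mh\le Cm^{d+2}\|(g_k)\|_{p,2}^2\|h\|_{p^*}.
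\]
Take the supremum over $h\ge0$ with $\|h\|_{p^*}\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-grand}]
Put $W=\|(a_kg_k)\|_{p,2}$. Fix $z$ and $i\le3$. Let $\chi$ be a Schwartz function whose Fourier transform equals $1$ on $\{|\xi|\le4\}$. Then $g_k=\chi^{(k)}*g_k$, and so
\[
\nabla^iF^y_k(z)=a_k(y)\int2^{kd}(\nabla^i\chi)\big(2^k(y-y')+z\big)\,g_k(y')\,dy'.
\]
By Lemma~\ref{l-a}.c,
\[
|\nabla^iF^y_k(z)|\le C\,\big(h_z^{(k)}*|a_kg_k|\big)(y),\qquad h_z(x)=\jb x^{\eps/4}\Psi(x+z).
\]
We have $\int(h_z+|\nabla h_z|)\log(2+|x|)\,dx\le C\jb z^{\eps/2}$. Lemma~\ref{l-conv} therefore gives $\|(\nabla^iF_k^\cdot(z))_k\|_{p,2}\le C\jb z^{\eps/2}W$.

As a function of $y$, $\nabla^iF^y_k(z)$ has spectrum in $\{2^{k-3}\le|\xi|\le2^{k+3}\}$. Attach an independent random sign to each block $J\in\mathcal J$. Apply the second inequality in \eqref{LP} to the signed sum, and then Khintchine's inequality. For
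\[
\mathbf F_i(y,z)=\Big(\sum_{k\in J}c_k\nabla^iF^y_k(z)\Big)_{J\in\mathcal J},
\]
measured in the Euclidean norm, this yields $\|\mathbf F_i(\cdot,z)\|_p\le C\jb z^{\eps/2}W$.

Finally, apply the embedding $W^{1,p}(\rd)\subset L^\infty(\rd)$ to the functions $z\mapsto\jb z^{-\eps}|\mathbf F_i(y,z)|$ for $i\le2$. We obtain
\[
\int\G(y)^p\,dy\le C\sum_{i=0}^3\int\jb z^{-\eps p}\|\mathbf F_i(\cdot,z)\|_p^p\,dz\le CW^p\int\jb z^{-\eps p/2}\,dz .
\]
The last integral is finite, because $\eps p/2=2(d+1)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} R.\,F. Bass, Uniqueness in law for pure jump Markov processes, \emph{Probab. Theory Related Fields} 79 (1988), 271--287.
\bibitem{BC} R.\,F. Bass, Z.-Q. Chen, Systems of equations driven by stable processes, \emph{Probab. Theory Related Fields} 134 (2006), 175--214.
\bibitem{BP} R.\,F. Bass, E. Perkins, A new technique for proving uniqueness for martingale problems, \emph{Ast\'erisque} 327 (2009), 47--53.
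\bibitem{BCP} A. Benedek, A.\,P. Calder\'on, R. Panzone, Convolution operators on Banach space valued functions, \emph{Proc. Nat. Acad. Sci. USA} 48 (1962), 356--365.
\bibitem{CMP} P.-E. Chaudru de Raynal, S. Menozzi, E. Priola, Weak well-posedness of multidimensional stable driven SDEs in the critical case, arXiv:2001.04211.
\bibitem{CZ} Z.-Q. Chen, X. Zhang, Uniqueness of stable-like processes, arXiv:1604.02681.
\bibitem{CZZ} Z.-Q. Chen, X. Zhang, G. Zhao, Well-posedness of supercritical SDE driven by L\'evy processes with irregular drifts, arXiv:1709.04632.
\bibitem{CKP} J.-H. Choi, J. Kang, D. Park, Stable-like operators related to Bernstein functions in weighted Lebesgue spaces: boundedness, regularity, embedding, and martingale problem, arXiv:2611.29391.
\bibitem{DR} H. Dong, J. Ryu, $L_p$-estimates for nonlocal equations with general L\'evy measures, arXiv:2512.24704.
\bibitem{EK} S.\,N. Ethier, T.\,G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
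\bibitem{FK} E.\,B. Fabes, C.\,E. Kenig, Examples of singular parabolic measures and singular transition probability densities, \emph{Duke Math. J.} 48 (1981), 845--856.
\bibitem{FS} C. Fefferman, E.\,M. Stein, Some maximal inequalities, \emph{Amer. J. Math.} 93 (1971), 107--115.
\bibitem{Gr} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.
\bibitem{Ji} P. Jin, Uniqueness in law for stable-like processes of variable order, arXiv:1802.01151.
\bibitem{KK} V. Knopova, A. Kulik, Parametrix construction of the transition probability density of the solution to an SDE driven by $\alpha$-stable noise, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 100--140.
\bibitem{KKS} V. Knopova, A. Kulik, R.\,L. Schilling, Construction and heat kernel estimates of general stable-like Markov processes, arXiv:2005.08491.
\bibitem{Ko} T. Komatsu, On the martingale problem for generators of stable processes with perturbations, \emph{Osaka J. Math.} 21 (1984), 113--132.
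\bibitem{Ku} A. Kulik, On weak uniqueness and distributional properties of a solution to an SDE with $\alpha$-stable noise, \emph{Stochastic Process. Appl.} 129 (2019), 473--506.
\bibitem{Pe} J. Peyri\`ere, \'Etude de quelques propri\'et\'es des produits de Riesz, \emph{Ann. Inst. Fourier} 25 (1975), 127--169.
\bibitem{SX} R. Song, L. Xie, Weak and strong well-posedness of critical and supercritical SDEs with singular coefficients, arXiv:1806.09033.
\bibitem{SV} D.\,W. Stroock, S.\,R.\,S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{TTW} H. Tanaka, M. Tsuchiya, S. Watanabe, Perturbation of drift-type for L\'evy processes, \emph{J. Math. Kyoto Univ.} 14 (1974), 73--92.
\bibitem{Ta} H. Tang, Uniqueness for the martingale problem associated with pure jump processes of variable order, arXiv:0712.4137.
\bibitem{Zh} G. Zhao, Weak uniqueness for SDEs driven by supercritical stable processes with H\"older drifts, arXiv:1711.05005.
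\end{thebibliography}

\end{document}
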